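# Exponential mixing for the hypoelliptic 2D Navier–Stokes equations in arbitrary stationary environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Navier–Stokes equations driven by a highly degenerate white noise and an independent stationary random force. We prove that the evolutionary system of measures is unique and almost surely attracts all solutions exponentially fast. The force needs only a finite second moment in $H^{-1}$; it need not be Markov, mixing or continuous. On the torus three Brownian motions suffice at every viscosity, and the noise may be switched off most of the time. This settles the hypoelliptic case left open by Da Prato and Debussche, for coefficients that do not depend on the solution. The result follows from a mixing estimate that is uniform over all deterministic forces with a given mean square.

## 1. Introduction

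### 1.1 Setting

Let $\mathcal O$ be the torus $\mathbb R^2/(2\pi\mathbb Z)^2$, with mean-zero fields, or a smooth bounded planar domain, with the no-slip condition. Let $V\subset H\subset V'$ be the usual spaces of divergence-free fields, with norms $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$. Let $A$ be the Stokes operator and $B(u,w)$ the Leray projection of $(u\cdot\nabla)w$. Put $B(u)=B(u,u)$ and $\tilde B(u,w)=B(u,w)+B(w,u)$. For any $\nu>0$ we consider
$$du+(\nu Au+B(u))\,dt=f(t)\,dt+G\sigma(t)\,dW. \tag{1}$$
Here $f\in L^2_{\rm loc}(\mathbb R;V')$, $W$ is a cylindrical Wiener process on a Hilbert space $\mathcal U$, and $\sigma(t)$ is a strongly measurable family of operators on $\mathcal U$ of norm at most $1$. (Any other bound can be absorbed into $G$.) We assume one of the following.

**(T)** $\mathcal O$ is the torus, $\mathcal U=\mathbb R^d$, and $Gc=\sum c_jg_j$, where the $g_j\in H$ are smooth, linearly independent and satisfy $B(g_j)=0$. The smallest linear space $\mathcal M$ that contains the $g_j$ and is invariant under the operators $L_j=\tilde B(g_j,\cdot)$ is dense in $H$.

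**(D)** $\mathcal O$ is a bounded domain, $\mathcal U=\ell^2$, and $G:\mathcal U\to V$ is Hilbert–Schmidt with range dense in $H$.

The main case is (T). It holds for the noises of Hairer and Mattingly: the sines and cosines of a finite set of wave vectors that generates $\mathbb Z^2$ and contains two different lengths [HM06, Proposition 4.4]. It also holds for the three fields with vorticities $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$; see Section 8.

We write $P_{s,t}(x,\cdot)$ for the transition probabilities of (1), and
$$\mathrm d(\mu,\mu')=\sup\Big\{\Big|\int\varphi\,d\mu-\int\varphi\,d\mu'\Big|:\ \sup|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
An *evolutionary system* is a family of probability measures with $\mu_sP_{s,t}=\mu_t$ for $s\le t$.

### 1.2 Previous results

- **Da Prato and Debussche [DD]** proved exponential convergence to an evolutionary system, almost surely and on average over the environment. Their environment is a Markov process with a Lyapunov structure, and their white noise acts on every mode. They left open the extension to the hypoelliptic noise of [HM06], noting that it "requires much more work".
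- **Hairer and Mattingly [HM06, HM08, HM11]** treated hypoelliptic noise for time-independent coefficients.
- **Liu and Lu [LL]** proved exponential mixing for hypoelliptic noise with constant $\sigma$ and a continuous quasi-periodic force with vorticity in $H^2$. Their proof uses the compactness of the torus of time symbols.
- **Liu, Lu, Shi and Wang [LLSW]** treated general ergodic environments, with random $f$ and $\sigma$, on bounded domains. Their noise must cover a determining set of modes, with a square-integrable right inverse. The number of modes depends on the viscosity and on the size of the force.

Thus, to our knowledge, hypoelliptic noise has been treated only up to quasi-periodic forces, and general environments only when all determining modes are forced.

### 1.3 New results

Put $a=\sigma\sigma^*$ and $\lambda(a)=\sup\{\lambda:a\ge\lambda I\}\in[0,1]$. In case (D), let $\pi_N$ be the projection onto the first $N$ coordinates of $\ell^2$ and put $\lambda_N(a)=\sup\{\lambda:a\ge\lambda\pi_N\}$.

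Fix a separable Hilbert space $F$ compactly embedded in $V'$, for example $F=H$. Call $[s,t]$ **$K$-admissible** if
$$\int_s^t\|f(r)\|_F^2\,dr\le K(t-s),\qquad \int_s^t\lambda(a(r))\,dr\ge\frac{t-s}K. \tag{2}$$

**Theorem 1.** *Assume (T) or (D), and let $K\ge1$. There are $C_K,\gamma_K>0$, depending only on $K,\nu,\mathcal O,G,F$, such that for all coefficients $f,\sigma$, every $K$-admissible interval $[s,t]$ and all $x,y\in H$,*
$$\mathrm d\big(P_{s,t}(x,\cdot),P_{s,t}(y,\cdot)\big)\le C_K(1+|x|^2+|y|^2)\,e^{-\gamma_K(t-s)}.$$
*In case (D) there is an integer $N_K$, depending on the same data, such that this remains true with $\lambda_{N_K}$ in place of $\lambda$ in (2).*

Nothing is assumed about how the force and the noise are distributed within $[s,t]$. For instance, the noise may act only at the beginning, and the force may be concentrated in one burst at the end.

Now let $(\theta_t)_{t\in\mathbb R}$ be a measurable measure-preserving flow on a probability space $(\tilde\Omega,\tilde{\mathbb P})$, independent of $W$, with invariant $\sigma$-field $\mathcal I$. Let $f(t)=f_0\circ\theta_t$ and $\sigma(t)=\sigma_0\circ\theta_t$, and put $a_0=\sigma_0\sigma_0^*$. The kernels $P_{s,t}$ now depend on $\omega\in\tilde\Omega$.

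**Theorem 2.** *Assume (T) or (D), and*
$$\tilde{\mathbb E}\|f_0\|_*^2<\infty,\qquad \tilde{\mathbb E}[\lambda(a_0)\mid\mathcal I]>0\ \text{ a.s.} \tag{3}$$

1. *On an invariant set of full measure there is an evolutionary system with $\mu_t(\omega)=\mu_0(\theta_t\omega)$. The measure $\mu_t$ depends only on the coefficients up to time $t$.*
2. *On this set there are $C(\omega)<\infty$ and an invariant $\gamma(\omega)>0$ such that, for all $s\le0\le t$ and $x\in H$,*
$$\mathrm d\big(P_{s,t}(x,\cdot),\mu_t\big)\le C(\omega)(1+|x|^2)e^{-\gamma(\omega)(t-s)}.$$
*If the flow is ergodic, $\gamma$ is deterministic.*
3. *Let $(\mu'_t)$ be a random evolutionary system whose averages $\tilde{\mathbb E}\mu'_{s_n}$ are tight for some sequence $s_n\to-\infty$, for example a stationary one. Then $\mu'_t=\mu_t$ a.s. for every $t$.*
4. *Suppose in addition that $\sigma\equiv I$ and $\tilde{\mathbb E}\exp(c\int_0^T|f|^2)\le Ce^{CT}$ for some $c,C>0$ and all $T>0$. Then, with deterministic constants,*
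$$\tilde{\mathbb E}\,\mathrm d\big(P_{s,t}(x,\cdot),\mu_t\big)\le C'(1+|x|^2)e^{-\gamma'(t-s)},\qquad s\le t.$$

*In case (D) with an ergodic flow, assertions 1–3 also hold if (3) is replaced by $\tilde{\mathbb E}\|f_0\|_F^2<K$ and $\tilde{\mathbb E}\lambda_{N_K}(a_0)>1/K$ for some $K\ge1$.*

For an ergodic environment, the second condition in (3) says only that $a_0$ is invertible with positive probability.

**Corollary 3.** *Assume (T) or (D), $\sigma\equiv I$, and let $f$ be deterministic with $\sup_t\int_t^{t+1}\|f\|_F^2<\infty$. There is a unique evolutionary system that is tight along some sequence of times tending to $-\infty$. It satisfies $\mathrm d(P_{s,t}(x,\cdot),\mu_t)\le C(1+|x|^2)e^{-\gamma(t-s)}$ for all $s\le t$.*

For the noises in (T), Corollary 3 removes the quasi-periodicity and smoothness of the force assumed in [LL]. Theorem 2 removes the determining-modes assumption of [LLSW] on the torus, and it removes the Markov and Lyapunov assumptions of [DD] in both geometries.

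As usual for degenerate noise, convergence is in a weak metric and not in total variation. We do not treat coefficients depending on $u$. The constants are obtained by compactness and are not explicit.

### 1.4 Method and credit

On a unit interval with moderate force and some noise, the transition operator contracts a weighted Hölder seminorm by an *arbitrarily small* factor, up to a lower-order term (Section 4). A maximal inequality shows that this outweighs the expansion on all other intervals (Section 6).

Several ideas come from earlier work. Using Brownian roughness to separate terms in the adjoint equation is due to Mattingly and Pardoux [MP]. Using qualitative controllability of the linearisation in place of Malliavin matrix estimates appears in [KNS] for bounded noise and in [SG] for autonomous equations with Gaussian noise. Section 5 adapts the saturation method of [AS, GHM]. Lemma 8 is a weak Harris theorem in the spirit of [HM08, HMS]. Selecting good times of an environment is used in [Ki, Tr, LLSW]. The versions needed here are proved below.

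## 2. Preliminaries

We write $\mathbb B_R$ for the closed ball of radius $R$ about $0$ in $H$, $\mathbb B(x,\delta)$ for an open ball, and $|\cdot|_4$ for the norm of $L^4(\mathcal O)$.

### 2.1 Pathwise facts

For a compact interval $I$, the space $X(I)=L^2(I;V)\cap H^1(I;V')$ embeds in $C(I;H)$ and in $L^4(I\times\mathcal O)$. Let $\mathcal Z=\{z\in C([0,1];V):z(0)=0\}$. Given $(x,f,z)\in H\times L^2(0,1;V')\times\mathcal Z$, let $u=v+z$, where
$$v'+\nu Au+B(u)=f,\qquad v(0)=x,$$
and put $S(x,f,z)=u(1)$.

We use the following standard facts; see [Te] and [KS, Chapter 2] for the underlying theory. They follow from Gronwall's lemma and the relations $\|B(u,w)\|_*\le|u|_4|w|_4$, $|w|_4^2\le c|w|\|w\|$ and $\langle B(u,w),w\rangle=0$.

**(F1)** There is a unique solution $v\in X([0,1])$, and it is bounded on bounded sets of data.

**(F2)** For divergence-free $u\in L^4(I\times\mathcal O)$, the map $w\mapsto(w'+\nu Aw+\tilde B(u,w),\,w(\min I))$ is an isomorphism from $X(I)$ onto $L^2(I;V')\times H$. Its inverse is bounded on bounded sets of $u$ and is norm-continuous in $u$. By the implicit function theorem, $v$ and $S$ are smooth in $(x,f,z)$, with first and second derivatives bounded on bounded sets.

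**(F3)** Let $u,\bar u\in C([s,t];H)\cap L^2(s,t;V)$, and suppose that $w=u-\bar u\in X([s,t])$ satisfies $w'+\nu Aw+B(u)-B(\bar u)=r$. Then, for a constant $c_0=c_0(\nu,\mathcal O)$,
$$(|w|^2)'+\nu\|w\|^2\le2c_0\|\bar u\|^2|w|^2+2\langle r,w\rangle. \tag{4}$$
If $r=r_1+r_2$, it follows that
$$|w(t)|\le\big(|w(s)|+\nu^{-1/2}\|r_1\|_{L^2V'}+2\|r_2\|_{L^1H}\big)\exp\Big(c_0\int_s^t\|\bar u\|^2\Big). \tag{5}$$

Let $J_{s,t}$ be the propagator of $w'+\nu Aw+\tilde B(u,w)=0$. For $s<1$ the operator $J_{s,1}$ is compact. Indeed, if $\xi_n\rightharpoonup0$, then $J_{s,\cdot}\xi_n\to0$ in $L^2(s,1;H)$ by the Aubin–Lions lemma, and $|J_{s,1}\xi_n|\le C|J_{s,t}\xi_n|$ for all $t\in[s,1]$.

### 2.2 Moment bounds

Let $c_P|u|^2\le\|u\|^2$ be Poincaré's inequality. Taking the norms of $G$ as an operator into $H$, put
$$\kappa=\frac{\nu c_P}2,\qquad \eta=\frac{\nu c_P}{8\|G\|^2},\qquad \alpha=\min\Big\{1,\frac{\nu\eta e^{-\kappa}}{2c_0}\Big\},$$
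$$\varpi(r)=\frac2\nu\|f(r)\|_*^2+\|G\|_{HS}^2,\qquad \ell(s,t)=\eta\int_s^t\varpi .$$
Let $u=u^x$ solve (1) with $u(s)=x$. Itô's formula gives
$$d|u|^2\le\big(-\tfrac{3\nu}2\|u\|^2+\varpi\big)\,dr+2(u,G\sigma\,dW),$$
and hence
$$\mathbb E|u(t)|^2+\nu\,\mathbb E\int_s^te^{-\kappa(t-r)}\|u(r)\|^2dr\le|x|^2+\int_s^te^{-\kappa(t-r)}\varpi(r)\,dr. \tag{6}$$

For $q\in\{1,2\}$ let $\beta(r)=q\eta e^{-\kappa(t-r)}$ and $dY=2\beta(u,G\sigma\,dW)$. The choice of $\eta$ gives $\frac12d\langle Y\rangle\le\frac\nu2\beta\|u\|^2dr$. Therefore
$$d(\beta|u|^2)+\tfrac\nu2\beta\|u\|^2dr\le\beta\varpi\,dr+dY-\tfrac12d\langle Y\rangle.$$
Since $\exp(Y-\frac12\langle Y\rangle)$ is a supermartingale,
$$\mathbb E\exp\Big(q\eta|u(t)|^2+\frac\nu2\int_s^t\beta\|u\|^2\Big)\le\exp\big(q\eta e^{-\kappa(t-s)}|x|^2+q\ell(s,t)\big). \tag{7}$$

Define $\Phi(x)=e^{\eta|x|^2}$ and $\Delta(x,y)=|x-y|^\alpha(\Phi(x)+\Phi(y))$. Apply (5) once with $\bar u=u^x$ and once with $\bar u=u^y$, and use (7). For $t-s\le1$ and $q\in\{1,2\}$ this gives
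$$\big\|\Delta(u^x(t),u^y(t))\big\|_{L^q(\mathbb P)}\le e^{\ell(s,t)}|x-y|^\alpha\Big(\Phi(x)^{e^{-\kappa(t-s)}}+\Phi(y)^{e^{-\kappa(t-s)}}\Big). \tag{8}$$
For bounded $\varphi:H\to\mathbb R$ put
$$[\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\Delta(x,y)},\qquad |\varphi|_\Phi=\sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{\Phi(x)+\Phi(y)}.$$
All test functions below are bounded and have $[\varphi]<\infty$. Since $\ell$ is additive, (7) and (8) give, for all $s\le t$,
$$P_{s,t}\Phi\le e^{\ell(s,t)}\Phi,\qquad [P_{s,t}\varphi]\le e^{\ell(s,t)}[\varphi]. \tag{9}$$

### 2.3 A compact space of coefficients

Fix $K\ge1$ until the end of Section 6, and put $\tau=1/(8K)$. Let $\mathcal C$ be the set of pairs $(f,a)$ on $[0,1]$ with $\int_0^1\|f\|_F^2\le4K^2$ and $0\le a(t)\le I$. Give it the topology of weak convergence of $f$ in $L^2(0,1;F)$ and of each matrix entry of $a$ in $L^2(0,1)$. Give $\mathbb B_R$ the weak topology. Both spaces are compact and metrisable.

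The set of *good* coefficients is
$$\mathcal G=\Big\{(f,a)\in\mathcal C:\int_\tau^1\lambda(a)\ge\tau\Big\}.$$
It is closed: if $a_n\to a$ and, along a subsequence, $\lambda(a_n)\rightharpoonup\bar\lambda$, then $a\ge\bar\lambda I$ a.e.

The law $\Gamma_a$ in $\mathcal Z$ of $Z=\int_0^\cdot G\sigma\,dW$ depends only on $a$, so we may take $\sigma=a^{1/2}$. The kernel $P_{0,1}(x,\cdot)$ is the law of $S(x,f,Z)$, and we denote it by $Q^{f,a}(x,\cdot)$.

For $k\in L^2(0,1;\mathcal U)$ put $h_{a,k}(t)=G\int_0^tak$. Adding $h_{a,k}$ to $Z$ amounts to adding $\int_0^\cdot a^{1/2}k$ to $W$. By the Cameron–Martin theorem, $h_{a,k}\in\operatorname{supp}\Gamma_a$. Together with Pinsker's inequality, that theorem also gives, for bounded measurable $\Psi$,
$$|\mathbb E\Psi(Z+h_{a,k})-\mathbb E\Psi(Z)|\le\|k\|_{L^2}\sup|\Psi|. \tag{10}$$

**Lemma 4.** *Let $(x_n,f_n,a_n)\to(x,f,a)$ in $\mathbb B_R\times\mathcal C$ and $z_n\to z$ in $\mathcal Z$. Then:*

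*(a) the corresponding trajectories $u_n$ converge to $u$ in $C([\tau,1];H)\cap L^4((\tau,1)\times\mathcal O)$;*

*(b) $\Gamma_{a_n}\to\Gamma_a$ weakly, and $h_{a_n,k}\to h_{a,k}$ in $\mathcal Z$ for each $k$;*

*(c) $Q^{f_n,a_n}(x_n,\cdot)\to Q^{f,a}(x,\cdot)$ weakly.*

*Proof.* (a) By (F2) we may assume $z_n=z$. By (F1), the Aubin–Lions lemma and uniqueness, $w_n=u_n-u$ is bounded in $L^2(0,1;V)$ and tends to $0$ in $L^2(0,1;H)$. Since $F\subset V'$ is compact, for each $\varepsilon>0$ we have
$$|\langle g,w\rangle|\le\|g\|_F(\varepsilon\|w\|+C_\varepsilon|w|).$$
Hence $\int_0^1|\langle f_n-f,w_n\rangle|\to0$. Apply Gronwall's lemma to (4) from a time $s\in(0,\tau)$, and average over $s$. This gives $w_n\to0$ in $C([\tau,1];H)\cap L^2(\tau,1;V)$, and so in $L^4$.

(b) Any finitely many coordinates of $\int_0^\cdot a_n^{1/2}dW$ form Gaussian processes with converging covariances, and they are tight by Kolmogorov's criterion. Each coordinate of $\int_0^\cdot a_nk$ converges pointwise and is equicontinuous in time. In case (D), the remaining coordinates are controlled uniformly in $n$ by $\|G(I-\pi_N)\|_{HS(\mathcal U,V)}\to0$, using Doob's inequality for the stochastic integral.

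(c) This follows from (a), (b) and Skorokhod's representation theorem. ∎

## 3. Controllability of the linearised equation

For $k\in L^2(\tau,1;\mathcal U)$, extended by zero to $(0,\tau)$, put
$$\mathcal Ak=D_zS(x,f,z)\,h_{a,k}=\int_\tau^1J_{t,1}Ga(t)k(t)\,dt.$$

**Proposition 5.** *Let $(f,a)\in\mathcal G$ and $x\in H$. For $\Gamma_a$-almost every $z$, we have $\operatorname{Ran}J_{\tau,1}\subset\overline{\operatorname{Ran}\mathcal A}$.*

*Proof.* Let $p_1\perp\operatorname{Ran}\mathcal A$ and put $p(t)=J_{t,1}^*p_1$. We must show that $p(\tau)=0$. Since $p(\tau)=J_{\tau,t}^*p(t)$, it suffices to show that $p(t)=0$ for one $t\in(\tau,1)$.

The set $E=\{t\in(\tau,1):\lambda(a(t))>0\}$ has positive measure. Orthogonality gives $aG^*p=0$ a.e., so
$$p(t)\perp\operatorname{Ran}G\quad\text{for a.e. }t\in E. \tag{11}$$
This finishes case (D). Assume (T), and write $z=G\zeta$ with $\zeta=\int_0^\cdot a^{1/2}dW$, where $a=0$ after time $1$. Put $\delta_hy(t)=y(t+h)-y(t)$.

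*Step 1: a property of almost every path.* Let $h_n=2^{-n}$ and $\zeta_n=h_n^{-1/2}\delta_{h_n}\zeta$. We claim that almost surely $\sup_n\|\zeta_n\|_{L^2(0,1)}<\infty$ and
$$\int_0^1|c\cdot\zeta_n|\,dt\longrightarrow\sqrt{2/\pi}\int_0^1|a^{1/2}c|\,dt\quad\text{for all }c\in L^2(0,1;\mathbb R^d). \tag{12}$$

The vector $\zeta_n(t)$ is Gaussian with covariance $h_n^{-1}\int_t^{t+h_n}a\le I$, which converges to $a(t)$ for a.e. $t$. So for bounded deterministic $c$, the expectation of the left side of (12) converges to the right side. The vectors $\zeta_n(t)$ and $\zeta_n(t')$ are independent when $|t-t'|>h_n$. Hence $\int|c\cdot\zeta_n|$ and $\int|\zeta_n|^2$ have variance $O(h_n)$.

The Borel–Cantelli lemma now gives the $L^2$ bound, and gives (12) for a countable dense set of $c$. The $L^2$ bound extends (12) to all $c$. Fix such a path. The exceptional set does not depend on $p_1$, and the rest of the proof is deterministic.

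*Step 2: time regularity.* The Galerkin approximations of $p$ satisfy the same energy estimate as the linearised equation. Hence $p\in L^\infty(\tau,1;H)\cap L^2(\tau,1;V)\subset L^4((\tau,1)\times\mathcal O)$. For each $e\in V$ the function $(p,e)$ is absolutely continuous, with
$$\frac d{dt}(p,e)=\langle\nu Ae+\tilde B(u,e),p\rangle. \tag{13}$$
The right side is bounded in absolute value by $\|e\|\,m_1+|e|_4\,m_2$, where
$$m_1=\nu\|p\|+|u|_4|p|_4\in L^2(\tau,1),\qquad m_2=|u|_4\|p\|\in L^{4/3}(\tau,1).$$
Integrate (13) over $[t,t+h]$ with $e=\delta_hp(t)$, and then integrate over $t\in(\tau,1-h)$. Since translations are continuous in $L^2V$ and in $L^4$,
$$\|\delta_hp\|_{L^2H}^2\le h\big(\|m_1\|_{L^2}\|\delta_hp\|_{L^2V}+\|m_2\|_{L^{4/3}}\|\delta_hp\|_{L^4}\big)=o(h).$$
In the same way $\|\delta_hv\|_{L^2H}^2\le h\|v'\|_{L^2V'}\|\delta_hv\|_{L^2V}=o(h)$.

*Step 3: induction.* Suppose that $e$ is smooth and $(p,e)=0$ a.e. on $E$. Then the derivative of $(p,e)$ also vanishes a.e. on $E$. Substituting $u=v+G\zeta$ in (13) gives
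$$q_0+q\cdot\zeta=0\quad\text{a.e. on }E,$$
where $q_0=\langle\nu Ae+\tilde B(v,e),p\rangle$ and $q=(q_1,\dots,q_d)$ with $q_j=(L_je,p)$.

Integration by parts gives $|\langle\tilde B(v,e),p\rangle|\le C_e\min\{|v|\|p\|,\|v\||p|\}$. By Step 2, therefore, $\|\delta_hq_j\|_{L^1}=o(h^{1/2})$ for $0\le j\le d$. Also $q$ is bounded. For a.e. $t\in E_n=E\cap(E-h_n)$,
$$q(t)\cdot\delta_{h_n}\zeta(t)=-\delta_{h_n}q_0(t)-\delta_{h_n}q(t)\cdot\zeta(t+h_n).$$
Hence $\int_{E_n}|q\cdot\zeta_n|\to0$. Moreover,
$$\int_{E\setminus E_n}|q\cdot\zeta_n|\le\|q\|_\infty|E\setminus E_n|^{1/2}\|\zeta_n\|_{L^2}\to0.$$
Taking $c=\mathbf 1_Eq$ in (12) gives $a^{1/2}q=0$ a.e. on $E$. Thus $(p,L_je)=0$ a.e. on $E$ for every $j$.

Starting from (11), we find that for a.e. $t\in E$ the vector $p(t)$ is orthogonal to the countably many vectors $L_{j_1}\cdots L_{j_n}g_j$. These span the dense space $\mathcal M$, so $p(t)=0$. ∎

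## 4. A smoothing inequality with arbitrarily small constant

**Proposition 6.** *For every $\varepsilon>0$ there are $C_1\ge1$ and a neighbourhood of $\mathcal G$ in $\mathcal C$ on which $Q=Q^{f,a}$ satisfies*
$$Q\Phi\le\varepsilon\Phi+C_1,\qquad [Q\varphi]\le\varepsilon[\varphi]+C_1|\varphi|_\Phi.$$

*Proof.* Let $\ell_*$ bound $\ell(0,1)$ on $\mathcal C$. Choose $R>1$ so that $e^{\ell_*}\Phi^{e^{-\kappa}}\le\varepsilon\Phi$ outside $\mathbb B_{R-1}$. The first inequality then follows from (7).

For the second, two kinds of pairs $x,y$ are easy.

- If $|x|>R$ and $|x-y|\le1$, then (8) gives $|Q\varphi(x)-Q\varphi(y)|\le\varepsilon[\varphi]\Delta(x,y)$.
- If $|x-y|\ge\delta$, then (9) gives $|Q\varphi(x)-Q\varphi(y)|\le e^{\ell_*}\delta^{-\alpha}|\varphi|_\Phi\Delta(x,y)$.

We prove the following local statement. Let $\rho\in(0,\frac12)$ and $\vartheta_0=(x_0,f_0,a_0)\in\mathbb B_R\times\mathcal G$. There are $\delta\in(0,1]$ and $C$ such that, for all $\vartheta=(x,f,a)$ near $\vartheta_0$ in $\mathbb B_R\times\mathcal C$ and all $|\xi|\le\delta$,
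$$|Q\varphi(x+\xi)-Q\varphi(x)|\le C_R(\rho^\alpha+\rho^{1/2})[\varphi]\,|\xi|^\alpha+C|\varphi|_\Phi|\xi|. \tag{14}$$
Here $C_R$ does not depend on $\rho$ or $\vartheta_0$. The proposition follows by choosing $\rho$ small and covering the compact set $\mathbb B_R\times\mathcal G$ by finitely many such neighbourhoods. By compactness of $\mathbb B_R$, their union contains $\mathbb B_R\times\mathcal N$ for a neighbourhood $\mathcal N$ of $\mathcal G$.

*Step 1: a correction near one path.* Let $z_0$ be a path for which Proposition 5 holds at $\vartheta_0$. Put $M_0=1+\sup_\vartheta\|J_{0,\tau}(\vartheta,z_0)\|$, which is finite. Since $J_{\tau,1}$ is compact and its range lies in $\overline{\operatorname{Ran}\mathcal A}$, there is a bounded finite-rank operator $\mathcal K:H\to L^2(\tau,1;\mathcal U)$ such that
$$\|J_{\tau,1}+\mathcal A\mathcal K\|<\rho/M_0\quad\text{at }(\vartheta_0,z_0). \tag{15}$$

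The left side of (15) is continuous in $\vartheta$. Indeed, $\mathcal Ak=w(1)+h(1)$, where $h=h_{a,k}$ and
$$w'+\nu Aw+\tilde B(u,w)=-\nu Ah-\tilde B(u,h),\qquad w(\tau)=0.$$
So Lemma 4 and (F2) on $[\tau,1]$ give continuity of $J_{\tau,1}$ in norm and of $\mathcal Ak$ for each $k$. Thus (15) holds at $(\vartheta,z_0)$ for all $\vartheta$ near $\vartheta_0$.

For such $\vartheta$ and for $\xi\in H$, put $k=\mathcal KJ_{0,\tau}(\vartheta,z_0)\xi$ and $h=h_{a,k}$. Then $\|k\|_{L^2}+\|h\|_{\mathcal Z}\le C|\xi|$, and $|D_xS\,\xi+D_zS\,h|\le\rho|\xi|$ at $(x,f,z_0)$. The second derivatives of $S$ are bounded on bounded sets. Hence there is $r=r(z_0)\in(0,1]$, independent of $\vartheta$, such that
$$|S(x+\xi,f,z+h)-S(x,f,z)|\le2\rho|\xi|\quad\text{if }\|z-z_0\|_{\mathcal Z}\le2r,\ |\xi|\le r. \tag{16}$$
The shift $h$ does not depend on $z$.

*Step 2: a partition of unity.* As $\mathcal Z$ is separable, we can choose finitely many such paths $z_1,\dots,z_n$, with radii $r_j$, so that the union $O$ of the open balls of radius $r_j$ about $z_j$ has $\Gamma_{a_0}(O)>1-\rho$. By Lemma 4(b), $\Gamma_a(O)>1-\rho$ for $a$ near $a_0$. Restrict $\vartheta$ to a neighbourhood on which this holds and on which Step 1 applies to every $z_j$. Let $h_j$ be the corresponding shifts, and let $\delta=\min r_j$.

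Choose Lipschitz functions $\chi_0,\dots,\chi_n\ge0$ on $\mathcal Z$ with sum $1$, such that $\chi_0=0$ on $O$ and $\chi_j(z)=0$ when $\|z-z_j\|_{\mathcal Z}\ge2r_j$.

*Step 3: the estimate.* Put $y=x+\xi$ and omit $f$ from the notation. We may assume $\varphi(0)=0$, so that $|\varphi|\le2|\varphi|_\Phi\Phi$. For $j\ge1$, the function $\chi_j(z)\varphi(S(y,z))$ is then bounded by $C|\varphi|_\Phi$. By (10) and the Lipschitz continuity of $\chi_j$,
$$\mathbb E\big[\chi_j(Z)\varphi(S(y,Z))\big]=\mathbb E\big[\chi_j(Z)\varphi(S(y,Z+h_j))\big]+O(|\varphi|_\Phi|\xi|).$$

Note that $\Phi(x')\le e^{2\eta}\Phi(x'')^2$ when $|x'-x''|\le1$. Where $\chi_j(Z)>0$, (16) therefore gives
$$|\varphi(S(y,Z+h_j))-\varphi(S(x,Z))|\le[\varphi](2\rho|\xi|)^\alpha(1+e^{2\eta})\,\Phi(S(x,Z))^2.$$
Multiply by $\chi_j(Z)$, sum over $j\ge1$, and use (7) with $q=2$. The resulting expectation is at most $C_R\rho^\alpha[\varphi]|\xi|^\alpha$.

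Finally, $\mathbb E\chi_0(Z)^2\le\rho$. The Cauchy–Schwarz inequality and (8) with $q=2$ give
$$\mathbb E\big[\chi_0(Z)\,|\varphi(S(y,Z))-\varphi(S(x,Z))|\big]\le C_R\rho^{1/2}[\varphi]|\xi|^\alpha.$$
Adding these estimates proves (14). ∎

## 5. Uniform irreducibility

**Proposition 7.** *There is $R_*>0$ with the following property. For all $R,\delta>0$ there are $p_0>0$ and a neighbourhood of $\mathcal G$ in $\mathcal C$ such that, for each $(f,a)$ in it, some $x_*\in\mathbb B_{R_*}$ satisfies*
$$Q^{f,a}(x,\mathbb B(x_*,\delta))\ge p_0\quad\text{for all }x\in\mathbb B_R.$$

*Proof.* Fix $(f,a)\in\mathcal G$ and consider the control system
$$u'+\nu Au+B(u)=f+Gak,\qquad k\in L^2.$$
Let $E=\{t:\lambda(a(t))>0\}$, and let $E^*\subset(0,1)$ be its set of Lebesgue density points. This set is nonempty, and every right neighbourhood of a point of $E^*$ meets $E\cap E^*$ in positive measure.

Call $e\in H$ *attainable* if, for all $t\in E^*$, $x\in H$ and $\varepsilon>0$, there are $t'\in E^*\cap(t,t+\varepsilon)$ and a control such that the solution with $u(t)=x$ satisfies $|u(t')-x-e|<\varepsilon$. The attainable vectors form a closed set, which is stable under addition by concatenation of controls. Hence
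$$\mathcal L=\{e:\ se\text{ is attainable for all }s\in\mathbb R\}$$
is a closed linear space. We show that $\mathcal L=H$.

*Step 1: $\operatorname{Ran}G\subset\mathcal L$.* Let $e=Gc$, and take $x_0\in V$ close to $x$. For $t'\in E^*$ with $t'>t$, choose $E'\subset(t,t')$ of positive measure on which $\lambda(a)$ is bounded away from $0$. Put
$$k=\frac{\mathbf 1_{E'}}{|E'|}a^{-1}c,\qquad \bar u(r)=x_0+\frac{|E'\cap(t,r)|}{|E'|}\,e.$$
Then $\bar u'=Gak$, and $\bar u$ is bounded in $V$ uniformly in $t'$. Apply (5) with $r_1=f-\nu A\bar u-B(\bar u)$ and $r_2=0$. It gives
$$\limsup_{t'\downarrow t}|u(t')-x_0-e|\le|x-x_0|.$$
So $e$ is attainable. In case (D) this already proves $\mathcal L=H$.

*Step 2: in case (T), if $e\in\mathcal L$ is smooth, then $-B(e)$ is attainable.* Take a smooth $x_0$ close to $x$, and a small $h>0$ with $t+h\in E^*$. Since $h^{-1/2}e$ is attainable, we can reach, at a time $t_1\in(t,t+h^2)$, a point within $h$ of $x+h^{-1/2}e$. On $[t_1,t+h]$ use zero control and compare with
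$$\bar u(r)=x_0+h^{-1/2}e-h^{-1}(r-t)B(e).$$
The terms of order $h^{-1}$ in $\bar u'+\nu A\bar u+B(\bar u)$ cancel, so this expression is $O(h^{-1/2})$ in $H$. Also $\int_{t_1}^{t+h}\|\bar u\|^2\to\|e\|^2$. Apply (5) with $r_1=f$ and $r_2=-\bar u'-\nu A\bar u-B(\bar u)$. It gives
$$\limsup_{h\to0}\big|u(t+h)-x_0-h^{-1/2}e+B(e)\big|\le\exp(c_0\|e\|^2)\,|x-x_0|.$$
It remains to use the attainability of $-h^{-1/2}e$ at time $t+h$.

*Step 3: saturation.* Let $e\in\mathcal L$ be smooth and let $s\in\mathbb R$. Since $B(g_j)=0$, Step 2 shows that
$$-B(ng_j-sn^{-1}e)=sL_je-s^2n^{-2}B(e)$$
is attainable. Letting $n\to\infty$ gives $L_je\in\mathcal L$. Thus $\mathcal M\subset\mathcal L$, and $\mathcal L=H$.

*Step 4: conclusion.* Fix $t\in E^*$. Let $u_*$ be the uncontrolled solution with $u_*(t)=0$, and put $x_*=u_*(1)$. Then $|x_*|^2\le\nu^{-1}\int_0^1\|f\|_*^2\le R_*^2$, with $R_*$ uniform on $\mathcal C$.

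Start from any $x$ at time $0$. Use zero control until time $t$, steer to within $\varepsilon$ of $0$ at a time $t'\in(t,t+\varepsilon)$, and then use zero control again. By (5) with $\bar u=u_*$, the endpoint tends to $x_*$ as $\varepsilon\to0$. Since $h_{a,k}\in\operatorname{supp}\Gamma_a$ and $S$ is continuous, $Q^{f,a}(x,\mathbb B(x_*,\delta))>0$ for every $x$.

By Lemma 4(c), the function $(x,f',a')\mapsto Q^{f',a'}(x,\mathbb B(x_*,\delta))$ is lower semicontinuous on $\mathbb B_R\times\mathcal C$. Since $\mathbb B_R$ is compact, it has a positive lower bound for $x\in\mathbb B_R$ and $(f',a')$ near $(f,a)$. A finite cover of $\mathcal G$ finishes the proof. ∎

## 6. Proof of Theorem 1

**Lemma 8.** *Let $b\ge1$ and $p\in(0,1]$, and let $\delta\in(0,1]$ satisfy $8b(2\delta)^\alpha e^{\eta(R_*+1)^2}\le\frac12$. Suppose that a Markov kernel $\Pi$ satisfies*

*(i) $\Pi\Phi\le\frac12\Phi+b$;*

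*(ii) $[\Pi\varphi]\le\frac12[\varphi]+b|\varphi|_\Phi$;*

*(iii) for some $x_*\in\mathbb B_{R_*}$, we have $\Pi(x,\mathbb B(x_*,\delta))\ge p$ whenever $\Phi(x)\le8b$.*

*Put $\beta=p^2/(24b)$ and*
$$\|\varphi\|_\sharp=\max\Big\{\frac{[\varphi]}{4b},\ \sup_{x,y}\frac{|\varphi(x)-\varphi(y)|}{1+\beta(\Phi(x)+\Phi(y))}\Big\}.$$
*Then $|\varphi|_\Phi\le\|\varphi\|_\sharp$, and $\|\Pi\varphi\|_\sharp\le\varrho\|\varphi\|_\sharp$ for a constant $\varrho=\varrho(b,p)<1$.*

*Proof.* The first claim holds because $\Phi\ge1$ and $\beta\le\frac12$. Let $\|\varphi\|_\sharp\le1$. Then (ii) gives $[\Pi\varphi]\le3b$.

By the choice of $\delta$, the oscillation of $\varphi$ on $\mathbb B(x_*,\delta)$ is at most $\frac12$. Therefore
$$|\varphi(x')-\varphi(y')|\le1+\beta(\Phi(x')+\Phi(y'))-\tfrac12\mathbf 1\{x',y'\in\mathbb B(x_*,\delta)\}.$$
Integrate this against $\Pi(x,\cdot)\otimes\Pi(y,\cdot)$, and put $\Sigma=\Phi(x)+\Phi(y)$. If $\Sigma\le8b$, we get
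$$|\Pi\varphi(x)-\Pi\varphi(y)|\le1+6\beta b-p^2/2=1-p^2/4.$$
If $\Sigma>8b$, we get
$$|\Pi\varphi(x)-\Pi\varphi(y)|\le1+\tfrac34\beta\Sigma\le\frac{1+6\beta b}{1+8\beta b}\,(1+\beta\Sigma).\qquad∎$$

Now let $[0,T]$ be $K$-admissible. All constants below depend only on $K,\nu,\mathcal O,G,F$. Since $\mathrm d\le2$ and we may take $\gamma_K\le\kappa/(4K)$, it suffices to treat
$$T\ge16K,\qquad |x|^2,|y|^2\le e^{\kappa T/(4K)}. \tag{17}$$

*Step 1: good intervals.* Call an interval $[n,n+1]\subset[T/(4K),T]$, $n\in\mathbb N$, *good* if on it $\int\|f\|_F^2\le4K^2$ and $\int\lambda(a)\ge2\tau$. Since $\lambda\le1$, the translated coefficients of a good interval belong to $\mathcal G$.

The rest of $[0,T]$ contributes to $\int_0^T\lambda(a)$ as follows:

- the initial and final segments contribute at most $T/(4K)+2$;
- the unit intervals with $\int\|f\|_F^2>4K^2$ contribute at most $T/(4K)$, which bounds their number;
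- the unit intervals with $\int\lambda(a)<2\tau$ contribute at most $2\tau T=T/(4K)$.

So the number $m$ of good intervals satisfies $m\ge T/(4K)-2\ge T/(8K)$. Write
$$P_{0,T}=P_0Q_1P_1\cdots Q_mP_m,$$
where the $Q_i$ are the kernels of the good intervals and the $P_i$ are those of the (possibly empty) gaps.

For $i\ge1$ let $\ell_i$ be the value of $\ell$ on gap $i$. Let $\ell_0$ be $\eta$ plus its value on gap $0$. Gap $0$ has length at least $T/(4K)$, so (7) and (17) give
$$P_0\Phi(x),\ P_0\Phi(y)\le e^{\ell_0}. \tag{18}$$
By admissibility, $\sum_{i=0}^m\ell_i\le\Lambda m/4$ for a constant $\Lambda$.

*Step 2: regular indices.* Call $i\in\{1,\dots,m\}$ *regular* if $\sum_{j\in I}\ell_j\le\Lambda\,\#I$ for every integer interval $I\subset\{0,\dots,m\}$ containing $i$. The other indices are covered by intervals that violate this inequality. In a minimal subcover, each index belongs to at most two intervals. Hence at most $2\Lambda^{-1}\sum\ell_j\le m/2$ indices are not regular.

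Put $\varepsilon=\frac12e^{-2\Lambda}$, and let $C_1$ be given by Proposition 6. For $0\le i\le j\le m$ define
$$\Pi_{i,j}=P_iQ_{i+1}\cdots P_{j-1}Q_j,\qquad w_{i,j}=\varepsilon^{j-i}e^{\ell_i+\dots+\ell_{j-1}},$$
with $\Pi_{i,i}=I$ and $w_{i,i}=1$. Then
$$w_{i,j}\le2^{-(j-i)}\quad\text{if $i$ or $j$ is regular.} \tag{19}$$
Iterating (9) and Proposition 6 gives
$$\Pi_{i,j}\Phi\le w_{i,j}\Phi+C_1\sum_{k=i+1}^jw_{k,j}, \tag{20}$$
$$[\Pi_{i,j}\varphi]\le w_{i,j}[\varphi]+\frac{C_1}\varepsilon\sum_{k=i+1}^jw_{i,k}\,|\Pi_{k,j}\varphi|_\Phi. \tag{21}$$

*Step 3: contraction between regular indices.* Let $i<j$ both be regular. By (19) and (20), for $k\le j$ we have $\Pi_{k,j}\Phi\le2^{-(j-k)}\Phi+2C_1$. Hence $|\Pi_{k,j}\varphi|_\Phi\le(1+2C_1)|\varphi|_\Phi$. Together with (21), this shows that $\Pi_{i,j}$ satisfies (i) and (ii) of Lemma 8 with $b=C_1(1+2C_1)/\varepsilon$. Fix $\delta$ as in that lemma.

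To check (iii), note that (9), (19) and (20) give
$$\Pi_{i,j-1}P_{j-1}\Phi\le e^{\ell_{j-1}}\Pi_{i,j-1}\Phi\le\varepsilon^{-1}\Big(w_{i,j}\Phi+C_1\sum_{k=i+1}^{j-1}w_{k,j}\Big)\le\varepsilon^{-1}(\Phi+C_1).$$
By Markov's inequality, from any point of $\{\Phi\le8b\}$ the kernel $\Pi_{i,j-1}P_{j-1}$ gives mass at least $\frac12$ to a ball $\mathbb B_R$ of fixed radius. Proposition 7, applied to $Q_j$, gives (iii) with $p=p_0/2$.

Thus all these kernels $\Pi_{i,j}$ contract the same seminorm $\|\cdot\|_\sharp$ by the same factor $\varrho<1$.

*Step 4: the two ends.* Let $i_1<\dots<i_n$ be the regular indices, so that $n\ge m/2\ge T/(16K)$. Let $\sup|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1$. Then $[\varphi]\le1$, and $|\Pi\varphi|_\Phi\le1$ for every Markov kernel $\Pi$.

Put $\psi=\Pi_{i_n,m}P_m\varphi$. By (9), (19), (21) and the regularity of $i_n$,
$$[\psi]\le w_{i_n,m}e^{\ell_m}+C_1/\varepsilon\le e^\Lambda+C_1/\varepsilon.$$
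Also $\sup|\psi|\le1$, so $\|\psi\|_\sharp\le C$. By Step 3, $|\Pi_{i_1,i_n}\psi|_\Phi\le C\varrho^{n-1}$.

At the other end, Proposition 6 and (18)–(20) give
$$\Pi_{0,i_1}\Phi(x)\le w_{1,i_1}\big(\varepsilon P_0\Phi(x)+C_1\big)+2C_1\le w_{0,i_1}+3C_1\le1+3C_1,$$
and the same bound holds at $y$. Since $P_{0,T}\varphi=\Pi_{0,i_1}\Pi_{i_1,i_n}\psi$, we conclude that
$$|P_{0,T}\varphi(x)-P_{0,T}\varphi(y)|\le2(1+3C_1)\,C\,\varrho^{T/(16K)-1}.$$
This proves the main assertion.

*Step 5: finitely many directions in case (D).* We used Proposition 6 for one value of $\varepsilon$ and Proposition 7 for one pair $(R,\delta)$. Both conclusions hold on one open neighbourhood $\mathcal N$ of $\mathcal G$.

Define $\mathcal G_N$ like $\mathcal G$, with $\lambda_N$ in place of $\lambda$. These sets are compact by the argument of Section 2.3. They decrease to $\mathcal G$, because $\lambda_N\downarrow\lambda$. Hence $\mathcal G_{N_K}\subset\mathcal N$ for some $N_K$, and Steps 1–4 apply with $\lambda_{N_K}$ and the same constants. ∎

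## 7. Proofs of Theorem 2 and Corollary 3

*Choice of $F$.* Let $c_n(\omega)$ be the coordinates of $f_0$ in an orthonormal basis of $V'$. Since $\sum\tilde{\mathbb E}c_n^2<\infty$, there are weights $1\le r_n\uparrow\infty$ with $\sum r_n\tilde{\mathbb E}c_n^2<\infty$. The corresponding weighted Hilbert space $F$ embeds compactly in $V'$, and $\tilde{\mathbb E}\|f_0\|_F^2<\infty$. Under the alternative hypothesis for case (D), use instead the given $F$ and $K$, with $\lambda_{N_K}$ in place of $\lambda$.

By Birkhoff's theorem, on an invariant set of full measure the forward and backward time averages of $\|f\|_F^2$ have finite limits, and those of $\lambda(a)$ have positive limits. On this set there is therefore an invariant integer $K(\omega)$ with the following property: for each fixed $t_0$, all sufficiently long intervals containing $t_0$ are $K(\omega)$-admissible.

Put $M(t)=\int_{-\infty}^te^{-\kappa(t-r)}\varpi(r)\,dr$. On the same set, $M(s)\le C(\omega)(1+|s|)$ for $s\le0$. Also $\tilde{\mathbb E}M(s)$ is finite and independent of $s$.

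*Assertion 1.* Let $s'\le s$. By (6), the measure $P_{s',s}(0,\cdot)$ has second moment at most $M(s)$. If $[s,t]$ is $K$-admissible, integrating Theorem 1 against this measure gives
$$\mathrm d\big(P_{s,t}(x,\cdot),P_{s',t}(0,\cdot)\big)\le C_K(1+|x|^2+M(s))e^{-\gamma_K(t-s)}.$$
The metric $\mathrm d$ is complete, so $\mu_t=\lim_{s'\to-\infty}P_{s',t}(0,\cdot)$ exists for every $t$. This formula shows that $\mu_t$ is a measurable function of the coefficients up to time $t$ and that $\mu_t(\omega)=\mu_0(\theta_t\omega)$. The Feller property gives $\mu_sP_{s,t}=\mu_t$.

Letting $s'\to-\infty$ above, we obtain for every $K$ and every $K$-admissible $[s,t]$
$$\mathrm d\big(P_{s,t}(x,\cdot),\mu_t\big)\le C_K(1+|x|^2+M(s))e^{-\gamma_K(t-s)}. \tag{22}$$
This bound holds for any choice of $F$ in the definition of admissibility.

*Assertion 2.* For $s\le0\le t$ we have $M(s)\le C(\omega)(1+t-s)$. So (22) gives the claim for large $t-s$, with $\gamma(\omega)=\gamma_{K(\omega)}/2$. Shorter intervals are covered by enlarging $C(\omega)$.

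*Assertion 3.* For every $R$,
$$\mathrm d(\mu'_t,\mu_t)\le\sup_{|x|\le R}\mathrm d\big(P_{s_n,t}(x,\cdot),\mu_t\big)+2\mu'_{s_n}(H\setminus\mathbb B_R).$$
The first term is at most $2$ and tends to $0$ a.s. by (22). Take expectations, let $n\to\infty$, and then let $R\to\infty$.

*Assertion 4.* Use (22) with $F=H$. For every $K\ge1$ it gives
$$\tilde{\mathbb E}\,\mathrm d\big(P_{s,t}(x,\cdot),\mu_t\big)\le C'_K(1+|x|^2)e^{-\gamma_K(t-s)}+2\tilde{\mathbb P}\Big(\int_s^t|f|^2>K(t-s)\Big).$$
The last probability is at most $Ce^{(C-cK)(t-s)}$, which decays exponentially for large $K$. ∎

Assertion 4 covers the Ornstein–Uhlenbeck environment $\overline Y$ of [DD], with $f=g(\overline Y)$ and $g$ of linear growth. Indeed, the covariance operator of $\overline Y$ restricted to $[0,T]$ has norm bounded uniformly in $T$ and trace $O(T)$. Hence $\tilde{\mathbb E}\exp(c\int_0^T|\overline Y|^2)\le e^{CT}$ for small $c$.

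*Proof of Corollary 3.* All intervals of length at least $1$ are $K$-admissible for one $K$, and $M$ is bounded. The construction of $\mu_t$, the bound (22) and the uniqueness argument apply unchanged.

It remains to check tightness. By (6), lower semicontinuity of $\|\cdot\|$ on $H$ and Fatou's lemma, $\int_{t-1}^t\int\|x\|^2\mu_r(dx)\,dr$ is bounded in $t$. Hence $\int\|x\|^2\mu_{s_n}(dx)$ is bounded along some sequence $s_n\to-\infty$. Since $V\subset H$ is compact, $(\mu_{s_n})$ is tight. ∎

## 8. Three Brownian motions suffice

**Lemma 9.** *The fields with vorticities $\cos x_1$, $\sin x_1$, $\cos(x_1+x_2)$ satisfy (T).*

*Proof.* Each field is a shear flow, so $B(g_j)=0$. For $k\in\mathbb Z^2\setminus\{0\}$, let $e_k$ be the complex field with vorticity $e^{ik\cdot x}$. Then
$$\tilde B(e_k,e_l)=(k_1l_2-k_2l_1)\big(|k|^{-2}-|l|^{-2}\big)e_{k+l}.$$
The complexification $\mathcal M_{\mathbb C}$ contains $e_{\pm(1,0)}$ and $g=e_{(1,1)}+e_{(-1,-1)}$. It is invariant under conjugation, under $T_\pm=\tilde B(e_{\pm(1,0)},\cdot)$ and under $T_0=\tilde B(g,\cdot)$. By the formula above:

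- $T_\pm e_l$ is a nonzero multiple of $e_{l\pm(1,0)}$ if $l_2\ne0$ and $|l|\ne1$, and it vanishes otherwise;
- $T_0e_l$ is a nonzero multiple of $e_{l+(1,1)}-e_{l-(1,1)}$ if $l_1\ne l_2$ and $|l|^2\ne2$.

The operator $T_-^2$ annihilates $e_{(1,1)}$, so $T_-^2g$ is a nonzero multiple of $e_{(-3,-1)}$. Conjugating and applying $T_\pm$ gives $e_{(n,1)}\in\mathcal M_{\mathbb C}$ for all $n\ge0$.

From $T_0e_{(2,1)}$ and $e_{(1,0)}$ we obtain $e_{(3,2)}$, and $T_\pm$ then gives the whole row $l_2=2$. For $j\ge2$, applying $T_0$ to $e_{(n,j)}$ with $n>j$, and then $T_\pm$, gives the row $l_2=j+1$ by induction.

Finally, $T_0e_{(n+1,2)}$ gives $e_{(n,1)}$ for $n<0$, and $T_0e_{(n+1,1)}$ gives $e_{(n,0)}$ for $n\ge1$. Conjugation gives all remaining modes. ∎
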